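\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NVM}{\operatorname{NVM}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tm}{t_{\mathrm{meet}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toD}{\overset{\mathcal D}{\Rightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A necessary and sufficient condition for Gaussian fluctuations\\ of the noisy voter model density}
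\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noisy voter model on a finite set $V$, a randomly selected vertex either copies a vertex drawn from a transition matrix $P$ or, with probability $p$, takes a uniformly random opinion. Let $S$ be the mass, under the stationary distribution of $P$, of the vertices with opinion $1$ at equilibrium. Pymar and Rivera gave sufficient conditions for $S$ to be asymptotically Gaussian, and conjectured that the threshold for $p$ is the inverse of the expected meeting time of two random walks.

We determine exactly when $S$ is asymptotically Gaussian, for every irreducible $P$ and every $p$. Let $\rho$ be the largest correlation between $S$ and a single opinion, a quantity that depends only on meeting times of two walks. The Kolmogorov distance between the standardised $S$ and the Gaussian law lies between $c\rho^4$ and $7\rho$, and both exponents are optimal. The main tool is a Lee--Yang theorem for the stationary distribution of the model. The conjecture turns out to be false, already for cubic graphs: the condition that guarantees a Gaussian limit on all $n$-vertex regular graphs is $p\gg n^{-2/3}$. It is true for all vertex-transitive graphs, where we also find the Kolmogorov distance up to universal constants.
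\end{abstract}

\section{Introduction}

\subsection{Background}

The noisy voter model was introduced by Granovsky and Madras \cite{GM} and by Kirman \cite{Kirman}. It combines imitation, which drives a population towards consensus, with spontaneous changes of opinion, which destroy consensus. On a finite set the model is ergodic, and its mixing time has been studied in \cite{CPS,CL}. Its stationary distribution is in general not reversible and has no explicit form.

Pymar and Rivera \cite{PR} began the rigorous study of the equilibrium density $S$ for general transition matrices, with a noise parameter $p$ that may depend on the number $n$ of vertices. They showed that $S$ converges to a Bernoulli variable when $p\,\tm\to0$, where $\tm$ is the expected meeting time of two independent stationary walks. Their main theorem, proved by Stein's method, is a Berry--Esseen bound which gives a Gaussian limit when $p$ is large enough. On regular graphs they deduce that $p\gg n^{-1/2}$ suffices. They reach the range $p\,\tm\to\infty$ for chains with hitting times $O(n)$ and stationary probabilities $O(1/n)$ and, by separate four-particle estimates, for the cycle and the two-dimensional torus. They conjecture that this range is correct in general. We know of no later progress on the question.

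In this work we give a condition that is both necessary and sufficient for a Gaussian limit (Theorem~\ref{thm:main}). It says that no single opinion is correlated with $S$ in the limit. We then use it to settle the conjecture, negatively for regular graphs (Proposition~\ref{prop:regular}) and positively for vertex-transitive graphs (Theorem~\ref{thm:transitive}).

The proof of Theorem~\ref{thm:main} has two ingredients. The first is that the stationary distribution satisfies the conclusion of the Lee--Yang theorem for ferromagnets \cite{LY} (Theorem~\ref{thm:LY}). For the cycle this is classical, since there the model is a stochastic Ising model \cite{CPS}; for general $P$ it appears to be new. We show that every update preserves a zero-free region. This strategy goes back to Asano \cite{Asano} and Lieb and Sokal \cite{LS}, and it was used for the symmetric exclusion process by Borcea, Br\"and\'en and Liggett \cite{BBL}. That the fourth cumulant governs Gaussian behaviour under the Lee--Yang property is due to Newman \cite{Newman}; see also \cite{HZ}. For quantitative versions see Michelen and Sahasrabudhe \cite{MS}, and Redno\ss{} and Th\"ale \cite{RT}, who bound the Kolmogorov distance for lattice variables by the fourth root of the normalised cumulant. We need the square root, and prove this in Section~\ref{sec:kappa}. The second ingredient is a bound on the fourth cumulant by two-particle quantities. It is an analogue of the inequalities of Lebowitz \cite{Lebowitz} and Aizenman \cite{Aizenman} for the Ising model. Like the covariance estimates of \cite{PR}, it comes from stopping four walks at their first meeting.

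The rest of this section contains the definitions and results. Section~\ref{sec:dual} describes the dual process. Section~\ref{sec:basic} establishes the basic properties of the stationary distribution, including Theorem~\ref{thm:LY}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:gauss}, and Section~\ref{sec:graphs} treats regular and vertex-transitive graphs. The Appendix states three results from the literature.

\subsection{The model and the quantities of interest}

Let $P$ be an irreducible transition matrix on a set $V$ of size $n\ge2$, with stationary distribution $\pi$, and let $p\in(0,1)$. We do not assume that $P$ is reversible. One step of the chain $\NVM(V,P,p)$ on $\{0,1\}^V$ selects a uniform vertex $x$. With probability $p$ the opinion of $x$ is replaced by a fair coin toss, and otherwise by the opinion of a vertex drawn from $P(x,\cdot)$. Let $\xi$ be a sample from the unique stationary distribution, and put
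\[
S=\sum_{x\in V}\pi(x)\xi(x),\qquad \sigma^2=\Var(S),\qquad W=\frac{S-1/2}{\sigma}.
\]
The dynamics treat the two opinions symmetrically, so $W$ is symmetric. With $\Phi$ the standard Gaussian distribution function, define
\[
\Delta=\sup_{t\in\R}|\Prob(W\le t)-\Phi(t)|,\qquad \kappa=3-\E(W^4),\qquad \rho=\max_{x\in V}\operatorname{Corr}(\xi(x),S).
\]

Let $M$ be the meeting time of two independent continuous-time walks that jump at rate $1$ according to $P$. Subscripts indicate their initial laws, and $\tm=\E_{\pi,\pi}(M)$. With $\delta=p/(1-p)$, duality gives (see Section~\ref{sec:dual})
\begin{equation}\label{eq:rho}
4\sigma^2=\E_{\pi,\pi}\big(e^{-2\delta M}\big),\qquad
\rho=\frac{\max_{x\in V}\E_{x,\pi}(e^{-2\delta M})}{\sqrt{\E_{\pi,\pi}(e^{-2\delta M})}}.
\end{equation}

\subsection{Results}

As in \cite{PR}, write $\pi^*=\max_x\pi(x)$ and $\nu^2=\sum_x\pi(x)^2$. For sequences of models we add a subscript $n$.

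\begin{theorem}[Characterisation of Gaussian convergence]\label{thm:main}
There is a universal constant $c>0$ such that every $\NVM(V,P,p)$ satisfies
\begin{equation}\label{eq:main}
c\rho^4\le\Delta\le 7\rho .
\end{equation}
More precisely, for a universal $c'>0$,
\begin{align}
c'\kappa&\le\Delta\le2\sqrt\kappa,\label{eq:Deltakappa}\\
\max\{\tfrac34\rho^4,\,6\sigma^2\}&\le\kappa\le12\rho^2.\label{eq:kapparho}
\end{align}
In particular, for any sequence of noisy voter models,
\[
W_n\toD\mathcal N(0,1)\quad\Longleftrightarrow\quad\rho_n\to0\quad\Longleftrightarrow\quad\E(W_n^4)\to3 .
\]
\end{theorem}

Neither exponent in \eqref{eq:main} can be improved (Remark~\ref{rem:sharp}). The theorem rests on the following property of the stationary distribution.

\begin{theorem}[Lee--Yang property]\label{thm:LY}
For every $\NVM(V,P,p)$ and all $z\in\C^V$ with $\Re z_x>0$ for each $x$,
\[
\E\exp\Big(\sum_{x\in V}z_x(2\xi(x)-1)\Big)\neq0 .
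\]
Consequently there are $a_1\ge a_2\ge\dots>0$ such that
\begin{equation}\label{eq:product}
\E(e^{zW})=\prod_{j\ge1}(1+a_jz^2)\quad(z\in\C),\qquad \sum_ja_j=\frac12,\qquad \sum_ja_j^2=\frac\kappa{12}.
\end{equation}
\end{theorem}

One immediate consequence is that $\E(e^{tW})\le e^{t^2/2}$ for real $t$. Hence $\Prob(|W|\ge t)\le2e^{-t^2/2}$ for all $t\ge0$, whatever $P$ and $p$ are.

The explicit condition for a Gaussian limit in \cite[Theorem~1]{PR} is
\[
\frac n{p_n}\Big(\frac{\pi_n^*}{\sigma_n}\Big)^3+\frac{\pi_n^*}{p_n\sigma_n}\to0 .
\]
The crudest estimate of $\rho$ already shows that the first term is not needed.

\begin{corollary}[Simple conditions]\label{cor:simple}
Every $\NVM(V,P,p)$ satisfies
\[
\Delta\le\frac{7\pi^*}{2p\sigma}\le\frac{7\pi^*}{p\nu}.
\]
If $\inf_np_n>0$, then $W_n\toD\mathcal N(0,1)$ if and only if $\pi_n^*/\nu_n\to0$.
\end{corollary}

For constant $p$, \cite[Corollary~3]{PR} requires $\pi^*_n/\nu_n=o(n^{-1/3})$. Theorem~1 of \cite{PR} also contains a finer bound, involving the variance of a weighted count of disagreeing pairs. We do not claim that $7\rho$ is smaller than that bound for every chain. However, our condition is necessary, so it holds whenever that bound tends to zero.

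Conjecture~7 of \cite{PR} asserts that $W_n\toD\mathcal N(0,1)$ whenever $\pi_n^*/\nu_n\to0$ and $p_n\E_{\pi_n,\pi_n}(M_n)\to\infty$. In the next two results $P$ is the simple random walk on a connected simple regular graph, so that $\pi^*/\nu=n^{-1/2}$.

\begin{proposition}[The threshold for regular graphs]\label{prop:regular}\leavevmode
\begin{enumerate}
\item On every regular graph, $\Delta\le Cn^{-1/2}p^{-3/4}$ for a universal constant $C$. Thus $p_n\gg n^{-2/3}$ implies $W_n\toD\mathcal N(0,1)$.
\item Suppose that $np_n\to\infty$ and $p_n=O(n^{-2/3})$. There are cubic graphs $G_n$, for all large even $n$, such that $p_nM_n\to\infty$ in probability under $\Prob_{\pi_n,\pi_n}$, and yet $\liminf_n\Delta_n>0$.
\end{enumerate}
\end{proposition}

The first item improves the range $p_n\gg n^{-1/2}$ of \cite[Corollary~5]{PR}. The second shows that the new range is optimal and disproves the conjecture. On vertex-transitive graphs the conjecture holds, together with its converse and the exact rate.

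\begin{theorem}[Vertex-transitive graphs]\label{thm:transitive}
There are universal constants $c,C>0$ such that, on every vertex-transitive graph and for every $p\in(0,1)$,
\begin{equation}\label{eq:exact}
c\Big(\sigma^2+\frac1{n\sigma}\Big)\le\Delta\le C\Big(\sigma^2+\frac1{n\sigma}\Big).
\end{equation}
Moreover, $N=1/(4\sigma^2)$ satisfies
\begin{equation}\label{eq:Ntmeet}
\tfrac14(N-1)\le p\,\tm\le288\,N(N-1).
\end{equation}
Along any sequence of such graphs, $W_n\toD\mathcal N(0,1)$ if and only if $p_n\E_{\pi_n,\pi_n}(M_n)\to\infty$, and $S_n\toD\mathrm{Ber}(1/2)$ if and only if $p_n\E_{\pi_n,\pi_n}(M_n)\to0$.
\end{theorem}

This contains the results of \cite[Proposition~9]{PR} on the cycle and the torus. The number $N$ is an explicit function of the spectrum, given in \eqref{eq:N}. For example, on the cycle $N\asymp1+n\sqrt p$, so that
\[
\Delta\asymp\frac1{n\sqrt p}+\frac{p^{1/4}}{\sqrt n}\qquad\text{for }p\ge n^{-2}.
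\]

\medskip
\noindent{\sc Notation.} The letters $c,C$ denote positive constants whose values may change between occurrences. They are universal, except in Section~\ref{sec:counter}. We write $f\asymp g$ if $cg\le f\le Cg$, and $(V)_k$ for the set of $k$-tuples of distinct vertices. We mostly use the spins $\eta(x)=2\xi(x)-1$, and set
\[
m=\sum_x\pi(x)\eta(x)=2S-1,\qquad v=\E(m^2)=4\sigma^2,\qquad W=m/\sqrt v .
\]

\section{The dual process}\label{sec:dual}

\subsection{Coalescing walks with marks}\label{sec:marks}

We recall the classical duality; see \cite[Proposition~11 and Remark~12]{PR}. At the times of a rate $1$ Poisson process, each $x\in V$ sends an arrow to a vertex drawn from $P(x,\cdot)$. Let $Y_t(x)$ be the position at time $t$ of the path that starts at $x$ and follows the arrows. These paths are coalescing random walks. Independently, place marks at rate $\delta$ on each line $\{x\}\times[0,\infty)$, and give the marks independent uniform signs. Assign to $x$ the sign of the first mark met by $(Y_t(x),t)_{t\ge0}$. The resulting configuration has the law of $\eta$.

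\subsection{Correlation functions}

Except in Section~\ref{sec:rate}, we only need duality in the form of linear equations. For $\mathbf x\in V^k$ put $H_k(\mathbf x)=\E\prod_{i=1}^k\eta(x_i)$, and write $H=H_2$. Let $L=P-I$, let $L_i$ be $L$ acting on the $i$th coordinate, and let
\[
\cL_k=k\delta-\sum_{i=1}^kL_i .
\]
Let $\mathbf X=(X^1,\dots,X^k)$ be independent rate $1$ walks. Denote by $M_{ij}$ the meeting time of $X^i$ and $X^j$, and put $\tau=\min_{i<j}M_{ij}$. When $k=2$ we also write $X$ for $X^1$.

\begin{lemma}\label{lem:harmonic}
Let $k\ge2$. Then $\cL_kH_k=0$ on $(V)_k$. Any $f:V^k\to\R$ with $\cL_kf=0$ on $(V)_k$ satisfies $f(\mathbf x)=\E_{\mathbf x}[e^{-k\delta\tau}f(\mathbf X_\tau)]$ for all $\mathbf x\in V^k$.
\end{lemma}

\begin{proof}
When $x$ is updated, its new spin has conditional mean $(1-p)\sum_yP(x,y)\eta(y)$. For distinct $x_1,\dots,x_k$, stationarity therefore gives
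\[
\sum_{i=1}^k\big((1-p)(I+L_i)H_k-H_k\big)(\mathbf x)=0 .
\]
Dividing by $1-p$ proves the first claim. The second is optional stopping for the bounded martingale $e^{-k\delta(t\wedge\tau)}f(\mathbf X_{t\wedge\tau})$.
\end{proof}

Since $H(x,x)=1$, we get $H(x,y)=\E_{x,y}(e^{-2\delta M})\in[0,1]$. Define
\[
h(x)=\E(\eta(x)m)=\sum_y\pi(y)H(x,y),\qquad h^*=\max_xh(x).
\]
Then $v=\sum_x\pi(x)h(x)$ and $\rho=h^*/\sqrt v$, which is \eqref{eq:rho}.

\section{Basic properties of the stationary distribution}\label{sec:basic}

\subsection{Two-point estimates}

\begin{lemma}\label{lem:easy}
We have $\pi^*\le h^*\le\pi^*/p$ and $\nu^2\le v\le\nu^2/p$.
\end{lemma}

\begin{proof}
The lower bounds follow from $H\ge0$ and $H(x,x)=1$. By Lemma~\ref{lem:harmonic},
\begin{equation}\label{eq:alpha}
\cL_2H(x,y)=\alpha(x)\one_{\{x=y\}},\qquad \alpha(x)=2\delta+2\sum_yP(x,y)(1-H(x,y))\le\frac{2\delta}p .
\end{equation}
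Average over $y$ with respect to $\pi$. As $\pi L=0$, this gives $(2\delta-L)h(x)=\pi(x)\alpha(x)$. At a maximum of $h$ we have $Lh\le0$, so $h^*\le\pi^*/p$. Averaging over $x$ as well gives
\begin{equation}\label{eq:valpha}
2\delta v=\sum_x\pi(x)^2\alpha(x),
\end{equation}
and hence $v\le\nu^2/p$.
\end{proof}

\subsection{The Lee--Yang property -- proof of Theorem~\ref{thm:LY}}

Let $\C_+=\{z:\Re z>0\}$. For $\theta\in\C^V$ put $w_\theta(\eta)=\prod_x(1+\theta_x\eta(x))$. Call a probability measure $\mu$ on $\{-1,1\}^V$ \emph{stable} if $\mu(w_\theta)\ne0$ for all $\theta\in(\C_+\cup\{0\})^V$. The uniform measure is stable, because for it $\mu(w_\theta)=1$.

\begin{lemma}\label{lem:stable}
Let $\mu$ be stable.
\begin{enumerate}
\item For all $y\in V$ and $\theta\in(\C_+\cup\{0\})^V$, the ratio $\mu(\eta(y)w_\theta)/\mu(w_\theta)$ has non-negative real part.
\item Let $x\in V$, and let $b_y\ge0$ with $\sum_yb_y\le1$. Sample $\eta$ from $\mu$ and replace $\eta(x)$ by a spin with conditional mean $\sum_yb_y\eta(y)$. The resulting law $\mu'$ is stable.
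\end{enumerate}
Furthermore, any limit of stable measures is stable.
\end{lemma}

\begin{proof}
For the first item, let $\theta'$ be $\theta$ with its $y$ coordinate set to zero, and put $r=\mu(\eta(y)w_{\theta'})/\mu(w_{\theta'})$. Then $\mu(w_\theta)=\mu(w_{\theta'})(1+\theta_yr)$. If $\Re r<0$, the choice $\theta_y=-1/r\in\C_+$ would contradict stability. So $\Re r\ge0$. Since $\eta(y)^2=1$, the ratio in the statement equals $(r+\theta_y)/(1+\theta_yr)$. Its real part is
\[
\frac{(1+|\theta_y|^2)\Re r+(1+|r|^2)\Re\theta_y}{|1+\theta_yr|^2}\ge0 .
\]

For the second item, let $\theta'$ be $\theta$ with its $x$ coordinate set to zero. Then
\[
\mu'(w_\theta)=\mu(w_{\theta'})(1+\theta_x\zeta),\qquad \zeta=\sum_yb_y\frac{\mu(\eta(y)w_{\theta'})}{\mu(w_{\theta'})} .
\]
By the first item $\Re\zeta\ge0$. If $\theta_x\in\C_+$, then $\Re(1/\theta_x+\zeta)>0$, and so $1+\theta_x\zeta\ne0$. The case $\theta_x=0$ is trivial.

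Finally, let $\mu$ be a limit of stable measures and let $A\subseteq V$. By Hurwitz's theorem, the polynomial $\theta\mapsto\mu(w_\theta)$ either has no zero on $\C_+^A\times\{0\}^{V\setminus A}$ or vanishes identically there. The latter is impossible, since $\mu(w_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
Let $K_x$ be the kernel that updates vertex $x$, so that $Q=\frac1n\sum_xK_x$ is the transition matrix of the model. For $\varepsilon\in[0,1]$, the kernel $I+\varepsilon(K_x-I)$ replaces $\eta(x)$ by a spin with conditional mean
\[
(1-\varepsilon)\eta(x)+\varepsilon(1-p)\sum_yP(x,y)\eta(y).
\]
By Lemma~\ref{lem:stable} it preserves stability. So does
\[
e^{tn(Q-I)}=\lim_{k\to\infty}\Big(\prod_{x\in V}\big(I+\tfrac tk(K_x-I)\big)\Big)^k ,
\]
where the product is taken in any fixed order. Starting from the uniform measure and letting $t\to\infty$, we find that the law of $\eta$ is stable. If $z_x\in\C_+$, then $\cosh z_x\ne0$ and $\theta_x=\tanh z_x\in\C_+$. The first assertion now follows from
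\begin{equation}\label{eq:tanh}
\exp\Big(\sum_xz_x\eta(x)\Big)=w_\theta(\eta)\prod_x\cosh z_x .
\end{equation}

Take $z_x=z\pi(x)/\sqrt v$. The even entire function $\Lambda(z)=\E(e^{zW})$ has no zeros in $\C_+$, so all its zeros are purely imaginary. As a function of $z^2$ it has order at most $1/2$, and it is not a polynomial. Hadamard's factorisation theorem gives the product in \eqref{eq:product}. The two sums are read off from $\log\Lambda(z)=z^2/2-\kappa z^4/24+O(z^6)$.
\end{proof}

\section{Gaussian approximation -- proof of Theorem~\ref{thm:main}}\label{sec:gauss}

Inequality \eqref{eq:main} follows from \eqref{eq:Deltakappa} and \eqref{eq:kapparho}, since $2\sqrt{12}<7$. The equivalences follow as well, because $W_n\toD\mathcal N(0,1)$ if and only if $\Delta_n\to0$. It remains to prove these two displays.

\subsection{Proof of equation \eqref{eq:Deltakappa}}\label{sec:kappa}

By \eqref{eq:product}, the characteristic function of $W$ is $\phi(t)=\prod_j(1-u_j)$, where $u_j=a_jt^2$. Here $\sum_ju_j=t^2/2$ and $\sum_ju_j^2/2=\kappa t^4/24$. Note that $0<\kappa\le2$, as $\E(W^4)\ge1$.

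For every $u\ge0$ we have $(1-u)^2=1-2u+u^2\le e^{-2u+u^2}$. Hence both $|1-u|$ and $e^{-u}$ are at most $e^{-u+u^2/2}$. Also $|e^{-u}-(1-u)|\le u^2/2$ and $e^{u-u^2/2}\le\sqrt e$. Replacing the factors $1-u_j$ by $e^{-u_j}$ one at a time, we obtain for all real $t$
\[
|\phi(t)-e^{-t^2/2}|\le\sum_j\frac{u_j^2}2\prod_{i\ne j}e^{-u_i+u_i^2/2}\le\sqrt e\,\frac{\kappa t^4}{24}\exp\Big(-\frac{t^2}2+\frac{\kappa t^4}{24}\Big).
\]
For $t^2\le6/\kappa$ the exponential is at most $e^{-t^2/4}$. Since $\int_\R|t|^3e^{-t^2/4}dt=16$,
\begin{equation}\label{eq:lowfreq}
\int_{|t|\le\sqrt{6/\kappa}}\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt\le1.1\,\kappa .
\end{equation}
Esseen's inequality (Theorem~\ref{thm:esseen}) gives $\Delta\le1.1\kappa/3+3.1\sqrt{\kappa/6}\le2\sqrt\kappa$.

For the lower bound let $|t|\le1$. Then $u_j\le1/2$, so $0<1-u_j\le e^{-u_j-u_j^2/2}$, and
\[
e^{-t^2/2}-\phi(t)\ge e^{-t^2/2}\big(1-e^{-\kappa t^4/24}\big)\ge\frac{\kappa t^4}{48}.
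\]
The function $k(w)=\int_{-1}^1(1-|t|)e^{itw}dt=2(1-\cos w)/w^2$ has an integrable derivative. Integrating by parts,
\[
\Delta\int_\R|k'(w)|\,dw\ge\int_\R k\,d\Phi-\E k(W)=\int_{-1}^1(1-|t|)\big(e^{-t^2/2}-\phi(t)\big)dt\ge\frac\kappa{720}.
\]
This proves \eqref{eq:Deltakappa}.

\subsection{Bounding $\kappa$ from above}

\begin{lemma}\label{lem:upper}
We have $\kappa v^2\le12\,\E_{\pi,\pi}\big[e^{-4\delta M}h(X_M)^2\big]$. In particular $\kappa\le12\rho^2$.
\end{lemma}

\begin{proof}
For $\mathbf x\in V^4$ define
\[
U(\mathbf x)=H(x_1,x_2)H(x_3,x_4)+H(x_1,x_3)H(x_2,x_4)+H(x_1,x_4)H(x_2,x_3)-H_4(\mathbf x).
\]
Its average under $\pi^{\otimes4}$ is $3v^2-\E(m^4)=\kappa v^2$. By Lemma~\ref{lem:harmonic}, $\cL_4$ annihilates each of the four terms on $(V)_4$. Therefore
\[
\kappa v^2=\E_{\pi^{\otimes4}}\big[e^{-4\delta\tau}U(\mathbf X_\tau)\big].
\]
If $x_1=x_2$, then $H_4(\mathbf x)=H(x_3,x_4)$, and so $U(\mathbf x)=2H(x_1,x_3)H(x_1,x_4)\ge0$. The same holds for the other five pairs. Since $\tau$ equals one of the six times $M_{ij}$, symmetry gives
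\[
\kappa v^2\le12\,\E_{\pi^{\otimes4}}\big[e^{-4\delta M_{12}}H(X^1_{M_{12}},X^3_{M_{12}})\,H(X^1_{M_{12}},X^4_{M_{12}})\big].
\]
Given the paths $X^1$ and $X^2$, the positions $X^3_{M_{12}}$ and $X^4_{M_{12}}$ are independent with law $\pi$. This proves the first bound. Its right-hand side is at most $12v(h^*)^2=12\rho^2v^2$.
\end{proof}

\subsection{Bounding $\kappa$ from below}

\begin{lemma}\label{lem:lower}
We have $\kappa\ge\frac34\rho^4$ and $\kappa\ge6\sigma^2$.
\end{lemma}

\begin{proof}
Choose $x$ with $h(x)=h^*$, and let
\[
f(z)=\frac{\E(\eta(x)e^{zW})}{\E(e^{zW})}=\frac{\E(\eta(x)\sinh zW)}{\E(\cosh zW)} .
\]
Then $f'(0)=\rho$, and $f(z)\le1$ for real $z$. By \eqref{eq:tanh} and the first item of Lemma~\ref{lem:stable}, $\Re f\ge0$ on $\C_+$. Thus $\psi(t)=if(-it)$ is meromorphic, real on the real axis, and has non-negative imaginary part in the upper half-plane. By \eqref{eq:product} its poles $t_k$ satisfy $t_k^2\ge1/a_1$. Theorem~\ref{thm:pick} provides $b,A_k\ge0$ such that, for $z>0$,
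\[
1\ge f(z)=\Im\psi(iz)=bz+\sum_k\frac{A_kz}{t_k^2+z^2}\ge\frac z{1+a_1z^2}\Big(b+\sum_k\frac{A_k}{t_k^2}\Big)=\frac{\rho z}{1+a_1z^2}.
\]
Taking $z=a_1^{-1/2}$ gives $a_1\ge\rho^2/4$. Hence $\kappa\ge12a_1^2\ge\frac34\rho^4$.

For the second bound we use $|W|\le1/(2\sigma)$, and Jensen's inequality with the weights $2a_j$. For $z>0$,
\[
\frac1{2\sigma}\ge\frac{\Lambda'(z)}{\Lambda(z)}=\sum_j\frac{2a_jz}{1+a_jz^2}\ge\frac z{1+\kappa z^2/6}.
\]
Now take $z=\sqrt{6/\kappa}$.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} give \eqref{eq:kapparho}, and Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Lemma~\ref{lem:easy} gives $\sqrt p\,\pi^*/\nu\le\rho\le\pi^*/(2p\sigma)\le\pi^*/(p\nu)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Optimality of the exponents]\label{rem:sharp}
Take $P(x,y)=\pi(y)$ and let $p\to1$, so that the spins become independent. If $\pi$ is uniform, then in the limit $\rho=n^{-1/2}$ and $\Delta\asymp n^{-1/2}$. Suppose instead that $\pi(x)/\nu=\varepsilon\le1/2$ at one vertex and that the other weights are equal, and let also $n\to\infty$. Then $\rho\to\varepsilon$ and $\phi(t)\to\cos(\varepsilon t)e^{-(1-\varepsilon^2)t^2/2}$. This limit differs from $e^{-t^2/2}$ by at most $C\varepsilon^4t^4e^{-t^2/4}$, so the limit of $\Delta$ is at most $C\varepsilon^4$. Both ends of \eqref{eq:main} are therefore attained up to constants, and $\rho$ alone does not determine the order of $\Delta$.
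\end{remark}

\section{Regular and vertex-transitive graphs -- proofs of Proposition~\ref{prop:regular} and Theorem~\ref{thm:transitive}}\label{sec:graphs}

In this section $P$ is the simple random walk on a connected simple $d$-regular graph with edge set $E$. Thus $P$ is symmetric and $\pi$ is uniform. Put
\[
\cE(f)=-\sum_xf(x)Lf(x)=\frac1d\sum_{\{x,y\}\in E}(f(x)-f(y))^2,\qquad g_z(y)=\int_0^\infty e^{-\delta t}\Prob_z(X_t=y)\,dt .
\]
From $(\delta-L)g_z=\one_z$ we obtain
\begin{equation}\label{eq:green}
\max_yg_z(y)=g_z(z),\qquad\sum_yg_z(y)=\frac1\delta,\qquad\cE(g_z)\le g_z(z).
\end{equation}
By symmetry of $P$,
\begin{equation}\label{eq:collide}
\int_0^\infty e^{-2\delta t}\Prob_{z,z}(X_t^1=X_t^2)\,dt=\tfrac12g_z(z).
\end{equation}
Two stationary walks coincide at any fixed time with probability $1/n$. The strong Markov property at $M$ therefore gives
\begin{equation}\label{eq:meetgreen}
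\frac1{\delta n}=\E_{\pi,\pi}\big[e^{-2\delta M}g_{X_M}(X_M)\big].
\end{equation}

\subsection{Regular graphs}

The next lemma is the resolvent form of the standard bound on return probabilities of regular graphs \cite{AF,LOG}. We include a short proof.

\begin{lemma}\label{lem:resolvent}
If $\delta\le1$, then $g_z(z)\le\max\{2/(\delta n),\sqrt{40/\delta}\}$ for every $z$.
\end{lemma}

\begin{proof}
Let $u=g_z(z)$ and $A=\{y:g_z(y)\ge u/2\}$. By \eqref{eq:green}, $|A|\le2/(\delta u)$. So we may assume that $A\ne V$, and also that $u>4$. Since $\sum_yP(z,y)(u-g_z(y))=1-\delta u\le1$, at least half of the neighbours of $z$ lie in $A$. Thus $d\le2|A|$.

Let $z=x_0,\dots,x_\ell$ be a shortest path to $V\setminus A$. The vertices $x_i$ with $i\le\ell-2$ and $3\mid i$ have disjoint neighbourhoods contained in $A$. Hence $d(\ell-1)\le3|A|$, and $d\ell\le5|A|$. By Cauchy--Schwarz along the path,
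\[
u\ge\cE(g_z)\ge\frac{u^2}{4d\ell}\ge\frac{u^2}{20|A|}\ge\frac{\delta u^3}{40}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}, Item 1]
We have $1/v\le C(1+n\sqrt p)$. For $p\le1/2$ this follows from \eqref{eq:meetgreen} and Lemma~\ref{lem:resolvent}, and for $p>1/2$ from $v\ge1/n$. Lemma~\ref{lem:easy} gives $h^*\le1/(np)$. Hence $\rho^2\le Cn^{-1}p^{-3/2}$ when $p\ge n^{-2}$, and Theorem~\ref{thm:main} applies. For $p<n^{-2}$ the claimed bound is trivial.
\end{proof}

\subsection{The counterexample}\label{sec:counter}

We attach an expander with about $1/p$ vertices to a long ladder. The expander behaves much like a single heavy voter, while the ladder contributes too little variance to hide it.

\begin{proof}[Proof of Proposition~\ref{prop:regular}, Item 2]
Constants here may depend on $\sup_nn^{2/3}p_n$. Let $k$ be the even integer with $1/\delta\le k<1/\delta+2$. Then $k=o(n)$ and $n\le Ck^{3/2}$. Take a cubic expander with vertex set $A$ of size $k$ (Theorem~\ref{thm:expander}), and a disjoint copy of the prism $C_{(n-k)/2}\times K_2$. Delete an edge $aa'$ of the expander and a rung $bb'$ of the prism, and add the edges $ab$ and $a'b'$. The resulting graph $G_n$ is cubic. In it, $a$ and $a'$ are joined by a path of length $5$ through the prism. So $G_n$ is connected, and
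\begin{equation}\label{eq:poincare}
\sum_{x\in A}(f(x)-\bar f)^2\le C\cE(f)\qquad\text{for all }f:V\to\R,
\end{equation}
where $\bar f$ is the average of $f$ over $A$.

\emph{Lower bound on $h^*$.} Let $z\in A$. By \eqref{eq:green}, $\bar g_z\le1/(\delta k)\le1$. By \eqref{eq:poincare}, $g_z(z)\le1+C\sqrt{g_z(z)}$, and so $g_z(z)\le C$. Apply the strong Markov property at the first meeting inside $A$, which occurs no earlier than $M$. With \eqref{eq:collide} this gives
\[
\frac1n\int_0^\infty e^{-2\delta t}\Prob_x(X_t\in A)\,dt=\int_0^\infty e^{-2\delta t}\Prob_{x,\pi}(X^1_t=X^2_t\in A)\,dt\le Ch(x).
\]
Now let $x$ be uniform in $A$. At all times the walk is at any given vertex with probability at most $1/k$, and only two edges leave $A$. So it has left $A$ by time $k$ with probability at most $2/3$. As $\delta k\le C$, we conclude that $h^*\ge ck/n$.

\emph{Upper bound on $v$.} The form $\mathcal Q(f,g)=n^{-2}\sum_{x,y}f(x,y)\,\cL_2g(x,y)$ is symmetric and positive definite. By \eqref{eq:alpha} and \eqref{eq:valpha}, $\mathcal Q(f,H)=2\delta v$ for every $f$ that equals $1$ on the diagonal, including $f=H$. Cauchy--Schwarz then gives $2\delta v\le\mathcal Q(f,f)$ for all such $f$. Let $D(x)$ be the graph distance from $x$ to $A$, let $r=\lceil\sqrt k\rceil$, and take
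\[
f(x,y)=\big(1-|D(x)-D(y)|/r\big)_+ .
\]
Each set $\{D=j\}$ with $j\ge1$ has at most four elements, so $f$ is supported on at most $k^2+16nr$ pairs. It changes by at most $1/r$ when one coordinate moves along an edge. Since $r^{-2}\le\delta$,
\[
2\delta v\le(2\delta+2r^{-2})\frac{k^2+16nr}{n^2}\le C\delta\,\frac{k^2}{n^2}.
\]

The two bounds give $\rho\ge c$, so $\liminf_n\Delta_n>0$ by Theorem~\ref{thm:main}. Also $\E_{\pi,\pi}(e^{-2\delta M})=v\to0$ and $\delta/p\to1$. Hence $p_nM_n\to\infty$ in probability.
\end{proof}

\subsection{Vertex-transitive graphs: the threshold}

From now on the graph is vertex-transitive, and $o$ is a fixed vertex. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$ be the eigenvalues of $I-P$. Define
\[
\gamma(\delta)=\frac1n\sum_{i\ge2}\frac1{\delta+\lambda_i},\qquad N(\delta)=\sum_{i\ge1}\frac\delta{\delta+\lambda_i}=1+n\delta\gamma(\delta).
\]
Transitivity gives $g_z(z)=N(\delta)/(n\delta)$ for all $z$. So \eqref{eq:meetgreen} becomes the familiar identity (compare \cite{Aldous})
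\begin{equation}\label{eq:N}
\E_{\pi,\pi}(e^{-2\delta M})=\frac1{N(\delta)}\qquad(\delta>0).
\end{equation}
Thus the number $N$ of Theorem~\ref{thm:transitive} is $N(\delta)$, and differentiating at $0$ gives $2\tm=n\gamma(0)$. Since $h$ is constant, $\rho^2=v=1/N$.

The next lemma says that $N(\delta)$ grows at least as fast as it does on a cycle. The proof uses spectral projections, as in \cite{LOG}, and compares Green functions with volumes of resistance balls, in the manner of \cite{BCK}.

\begin{lemma}\label{lem:growth}
Let $0<\delta\le\beta\le1$.
\begin{enumerate}
\item $\beta\,\tm\le288\,N(\beta)(N(\beta)-1)$.
\item If $N(\delta)>2$, then $\beta/\delta\le C\big(N(\beta)/N(\delta)\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each eigenvalue $\lambda$, let $n_\lambda$ be its multiplicity and $\Pi_\lambda$ the orthogonal projection onto its eigenspace. Transitivity gives $\Pi_\lambda(x,x)=n_\lambda/n$. Put
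\[
D_\lambda(x,y)=\|\Pi_\lambda(\one_x-\one_y)\|_2^2=2\big(n_\lambda/n-\Pi_\lambda(x,y)\big),\qquad R(x,y)=\sum_{\lambda>0}\frac{D_\lambda(x,y)}\lambda .
\]
Then $R$ is the effective resistance for edge conductances $1/d$. It is a metric \cite{KR}, it is invariant under automorphisms, and $(f(x)-f(y))^2\le R(x,y)\cE(f)$ for all $f$. Let $\vol(r)=\pi\{y:R(o,y)\le r\}$.

\emph{Edges have resistance at most $16$.} We have $D_\lambda\le4n_\lambda/n$, so the eigenvalues $\lambda\ge1/2$ contribute at most $8$ to $R(x,y)$. Next, $\sum_yP(x,y)D_\lambda(x,y)=2\lambda n_\lambda/n$, so $D_\lambda(x,y)/\lambda\le2dn_\lambda/n$ for neighbours $x,y$. The number of eigenvalues below $1/2$ is at most $4\operatorname{tr}(P^2)=4n/d$. These therefore also contribute at most $8$.

\emph{A ball of large volume.} Let $K=\beta(\beta-L)^{-1}$. This is a stochastic matrix, with entries at most $N(\beta)/n$ by \eqref{eq:green}. As $K\Pi_\lambda=\frac\beta{\beta+\lambda}\Pi_\lambda$,
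\begin{equation}\label{eq:meanR}
\sum_yK(o,y)R(o,y)=2\gamma(\beta),\qquad\text{and similarly}\qquad\frac1n\sum_yR(o,y)=2\gamma(0).
\end{equation}
Set $r=96\gamma(\beta)$. Since $\gamma(\beta)\ge(n-1)/(3n)\ge1/6$, we have $r\ge16$. By Markov's inequality, $K(o,\cdot)$ gives mass at least $1/2$ to the ball of radius $r$ about $o$. Hence $\vol(r)\ge1/(2N(\beta))$.

\emph{Volume grows linearly.} We claim that for all integers $j\ge1$,
\begin{equation}\label{eq:vol}
\vol(4jr)\ge\min\Big\{1,\frac j{2N(\beta)}\Big\}.
\end{equation}
Suppose that $\vol(4jr)<1$, and follow a path from $o$ to a vertex at resistance more than $4jr$. The function $R(o,\cdot)$ changes by at most $r$ at each step. So for $0\le i<j$ there is a vertex $x_i$ with $4ir\le R(o,x_i)\le(4i+1)r$. The balls of radius $r$ about these vertices are disjoint and lie in the ball of radius $4jr$ about $o$. This proves \eqref{eq:vol}.

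For the first item take $j=\lceil2N(\beta)\rceil\le3N(\beta)$. Then $R(o,y)\le12N(\beta)r$ for all $y$, so $\gamma(0)\le576N(\beta)\gamma(\beta)$ by \eqref{eq:meanR}. Multiply by $n\beta/2$.

For the second item let $u=g_o(o)=N(\delta)/(n\delta)$. By \eqref{eq:green}, $(u-g_o(y))^2\le uR(o,y)$, so $g_o\ge u/2$ on the ball of radius $u/4$. Since $\sum_yg_o(y)=1/\delta$, we get $\vol(u/4)\le2/N(\delta)$. Take $j=\lfloor4N(\beta)/N(\delta)\rfloor+1\le5N(\beta)/N(\delta)$. Then \eqref{eq:vol} gives $\vol(4jr)>2/N(\delta)$, whence $u<16jr$. As $r\le96N(\beta)/(n\beta)$, this yields $\beta/\delta\le7680\,(N(\beta)/N(\delta))^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}, except for \eqref{eq:exact}]
Since $\lambda_i\le2$, we have $p+(1-p)\lambda_i\ge\lambda_i/2$. Hence
\[
N-1=\sum_{i\ge2}\frac p{p+(1-p)\lambda_i}\le4p\,\tm .
\]
For the other half of \eqref{eq:Ntmeet}, apply the first item of Lemma~\ref{lem:growth} with $\beta=\min\{\delta,1\}$, noting that $p\le\beta$ and $N(\beta)\le N$.

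By Theorem~\ref{thm:main} and $\rho^2=1/N$, the limit is Gaussian if and only if $N\to\infty$. Since $|m|\le1$ and $m$ is symmetric, $S_n\toD\mathrm{Ber}(1/2)$ if and only if $v\to1$, that is, $N\to1$. By \eqref{eq:Ntmeet} these two conditions are equivalent to $p\,\tm\to\infty$ and $p\,\tm\to0$, respectively.
\end{proof}

\subsection{Vertex-transitive graphs: the rate}\label{sec:rate}

Theorem~\ref{thm:main} gives $\kappa\asymp\sigma^2$, but only $\Delta\le14\sigma$. To reach \eqref{eq:exact} we must control the characteristic function beyond the range covered by \eqref{eq:lowfreq}.

We use the construction of Section~\ref{sec:marks}. Let $\cP_s$ be the partition of $V$ in which $x$ and $y$ share a block if $Y_s(x)=Y_s(y)$. Put
\[
Z_k(s)=\sum_{B\in\cP_s}\pi(B)^k,\qquad F(s)=\Prob_{\pi,\pi}(M\le s)=\E Z_2(s).
\]
By stationarity, $\Prob_{\pi,\pi}(t<M\le t+s)\le F(s)$ for all $t\ge0$. In particular $F(2s)\le2F(s)$. Estimates of the following kind are well known for coalescing walks; see \cite{HLYZ} and the references there.

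\begin{lemma}\label{lem:moments}
For each $k\ge2$ there is a constant $C_k$, depending only on $k$, such that $\E Z_k(s)\le C_kF(s)^{k-1}$. Moreover, $\Var Z_k(s)\le\E Z_{2k}(s)$.
\end{lemma}

\begin{proof}
Let $q(\mathbf x)$ be the probability that coalescing walks started from $\mathbf x\in V^k$ are all together at time $s$. Its average over $V^k$ is $\E Z_k(s)$. The walks move independently until the first meeting, so
\[
q(\mathbf x)\le\sum_{i<j}\E_{\mathbf x}\big[\one_{\{M_{ij}\le s\}}\,q(\mathbf X_{M_{ij}})\big].
\]
Start the independent walks from $\pi^{\otimes k}$ and condition on $M_{ij}$. The meeting point is uniform by transitivity, and the other $k-2$ positions are uniform and independent of it and of each other. Hence $\E Z_k(s)\le\binom k2F(s)\,\E Z_{k-1}(s)$. As $Z_1=1$, the first claim follows.

Next take two groups of $k$ coalescing walks, all with independent uniform starting points. Then $\E(Z_k(s)^2-Z_{2k}(s))$ is the probability that at time $s$ each group has fully coalesced and the two groups are at different vertices. On this event no walk of one group has met a walk of the other. Until such a meeting, the groups can be coupled with two independent systems. So this probability is at most $(\E Z_k(s))^2$.
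\end{proof}

\begin{proposition}\label{prop:highfreq}
There are universal constants $c_0,c,C>0$ such that, if $N>2$ and $N/2\le t\le c_0n$, then
\[
|\E(e^{itm})|\le\frac Ct+\exp\Big(-\frac{cN^2}t\Big).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\min\{1/4,1/(64C_3)\}$, $c_0=\varepsilon/23$ and $f=\varepsilon/t$. Then $23/n\le f<1$.

\emph{Choice of a time scale.} By \eqref{eq:N}, $F(s)\le e^2/N(1/s)$ for all $s>0$. In particular $F(1)\le3e^2/n<f$. The function $F$ is continuous and tends to $1$, so there is $s\ge1$ with $F(s)=f$. Splitting $[0,\infty)$ into intervals of length $s$ gives $1/N\le f/(1-e^{-2\delta s})$. Since $Nf\le1/2$, this forces $\delta s\le1$. We may thus apply the second item of Lemma~\ref{lem:growth} with $\beta=1/s$. Using $N(1/s)\le e^2/f$, we obtain
\begin{equation}\label{eq:scale}
c(fN)^2\le\delta s\le1 .
\end{equation}

\emph{Conditioning.} Let $\cF$ be generated by all the arrows, and by the marks and their signs after time $2s$. For $B\in\cP_{2s}$ put $m_B=\sum_{x\in B}\pi(x)\eta(x)$. Paths started in different blocks are disjoint up to time $2s$. So the variables $m_B$ are independent given $\cF$.

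Call $B$ small if $\pi(B)\le1/(2t)$. Let $B$ be small, and let $m_B'$ be a conditionally independent copy of $m_B$. Since $\cos u\le1-u^2/3$ for $|u|\le1$,
\[
|\E(e^{itm_B}\mid\cF)|^2=\E\big(\cos t(m_B-m_B')\mid\cF\big)\le\exp\big(-\tfrac23t^2\Var(m_B\mid\cF)\big).
\]
To bound the variance from below, condition also on the positions of the marks, leaving only their signs before time $2s$ random. This shows that
\[
\Var(m_B\mid\cF)\ge\sum_{x,y\in B}\pi(x)\pi(y)\,\Prob(A_{xy}\mid\cF),
\]
where $A_{xy}$ is the event that the paths from $x$ and $y$ have the same first mark and meet it by time $2s$. If $Y_s(x)=Y_s(y)$, then $\Prob(A_{xy}\mid\cF)\ge e^{-2\delta s}(1-e^{-\delta s})\ge c\delta s$. The blocks that are not small satisfy $\sum_B\pi(B)^2\le2tZ_3(2s)$. Multiplying over the small blocks, we get
\begin{equation}\label{eq:conditional}
|\E(e^{itm}\mid\cF)|\le\exp\big(-c\,\delta s\,t^2\,[Z_2(s)-2tZ_3(2s)]\big).
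\end{equation}

\emph{Concentration.} By Lemma~\ref{lem:moments}, $Z_2(s)$ has mean $f$ and variance at most $Cf^3$. The variable $2tZ_3(2s)$ has mean at most $8C_3tf^2\le f/8$ and variance at most $Ct^2f^5\le Cf^3$. By Chebyshev's inequality, the bracket in \eqref{eq:conditional} is at least $f/4$ outside an event of probability at most $Cf\le C/t$. Finally, \eqref{eq:scale} gives $\delta s\,t^2f\ge cN^2t^2f^3=c\varepsilon^3N^2/t$.
\end{proof}

\begin{proof}[Proof of equation \eqref{eq:exact}]
We must show that $\Delta\asymp1/N+\sqrt N/n$.

Theorem~\ref{thm:main} gives $\Delta\ge c\sigma^2$. The variable $W$ takes values in an arithmetic progression with spacing $1/(n\sigma)$, which is at most $2$ by Lemma~\ref{lem:easy}. So its distribution function is constant on an open subinterval of $[-2,2]$ of length $1/(n\sigma)$. Hence $\Delta\ge c/(n\sigma)$, and the lower bound follows.

The upper bound is trivial for $N\le2$. Otherwise put
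\[
T=\max\big\{N/2,\ \min\{c_0n,N^{3/2}\}\big\},
\]
and apply Theorem~\ref{thm:esseen} with cutoff $T/\sqrt N$. The cutoff term is at most $C(1/N+\sqrt N/n)$. Since $\kappa\le12/N$, we have $\sqrt N/2\le\sqrt{6/\kappa}$. By \eqref{eq:lowfreq}, the frequencies of modulus at most $\sqrt N/2$ therefore contribute at most $C/N$. For the other frequencies we use $\phi(t/\sqrt N)=\E(e^{itm})$ and Proposition~\ref{prop:highfreq}. Their contribution is at most
\[
2\int_{N/2}^{N^{3/2}}\Big(\frac Ct+e^{-c\sqrt N}+e^{-t^2/(2N)}\Big)\frac{dt}t\le\frac CN .\qedhere
\]
\end{proof}

\section*{Appendix}

We state the results quoted above. In the first we have rounded the constants up.

\begin{theorem}[Esseen's inequality {\cite[Chapter XVI.3, Lemma 2]{Feller}}]\label{thm:esseen}
If $W$ is a centred random variable with characteristic function $\phi$, then for every $T>0$,
\[
\sup_{w\in\R}|\Prob(W\le w)-\Phi(w)|\le\frac13\int_{-T}^T\frac{|\phi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{3.1}T .
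\]
\end{theorem}

\begin{theorem}[Meromorphic Nevanlinna functions {\cite[Chapter VII]{Levin}}]\label{thm:pick}
Let $\psi$ be meromorphic on $\C$, regular at $0$, and real on $\R$ away from its poles. Suppose that it is holomorphic with $\Im\psi\ge0$ in the upper half-plane. Then its poles $t_k$ are real and simple, and there are $b,A_k\ge0$ with $\sum_kA_k/t_k^2<\infty$ such that
\[
\psi(t)=\psi(0)+bt+\sum_kA_k\Big(\frac1{t_k-t}-\frac1{t_k}\Big).
\]
\end{theorem}

\begin{theorem}[Cubic expanders; \cite{Bollobas} and Cheeger's inequality]\label{thm:expander}
There is a constant $C$ with the following property. For every large even $k$ there is a simple cubic graph $(A,E)$ with $|A|=k$ such that every $f:A\to\R$, with average $\bar f$, satisfies
\[
\sum_{x\in A}(f(x)-\bar f)^2\le C\sum_{\{x,y\}\in E}(f(x)-f(y))^2 .
\]
\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{Aizenman} M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86 (1982), 1--48.
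\bibitem{Aldous} D. Aldous. Hitting times for random walks on vertex-transitive graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 106 (1989), 179--191.
\bibitem{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002, recompiled 2014.
\bibitem{Asano} T. Asano. Theorems on the partition functions of the Heisenberg ferromagnets. \emph{J. Phys. Soc. Japan} 29 (1970), 350--359.
\bibitem{BCK} M. T. Barlow, T. Coulhon and T. Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. \emph{Comm. Pure Appl. Math.} 58 (2005), 1642--1677.
\bibitem{Bollobas} B. Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9 (1988), 241--244.
\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett. Negative dependence and the geometry of polynomials. \emph{J. Amer. Math. Soc.} 22 (2009), 521--567.
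\bibitem{CL} P. Caddeo and E. Lubetzky. The noisy voter model with general initial conditions. arXiv:2507.16188.
\bibitem{CPS} J. T. Cox, Y. Peres and J. E. Steif. Cutoff for the noisy voter model. \emph{Ann. Appl. Probab.} 26 (2016), 917--932.
\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{GM} B. L. Granovsky and N. Madras. The noisy voter model. \emph{Stochastic Process. Appl.} 55 (1995), 23--43.
\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang. Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} 50 (2022); arXiv:2105.11585.
\bibitem{HZ} H.-K. Hwang and V. Zacharovas. Limit distribution of the coefficients of polynomials with only unit roots. \emph{Random Structures Algorithms} 46 (2015), 707--738.
\bibitem{Kirman} A. Kirman. Ants, rationality, and recruitment. \emph{Quart. J. Econom.} 108 (1993), 137--156.
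\bibitem{KR} D. J. Klein and M. Randi\'c. Resistance distance. \emph{J. Math. Chem.} 12 (1993), 81--95.
\bibitem{Lebowitz} J. L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.} 35 (1974), 87--92.
\bibitem{LY} T. D. Lee and C. N. Yang. Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model. \emph{Phys. Rev.} 87 (1952), 410--419.
\bibitem{Levin} B. Ja. Levin. \emph{Distribution of Zeros of Entire Functions}, revised ed. American Mathematical Society, 1980.
\bibitem{LS} E. H. Lieb and A. D. Sokal. A general Lee--Yang theorem for one-component and multicomponent ferromagnets. \emph{Comm. Math. Phys.} 80 (1981), 153--179.
\bibitem{LOG} R. Lyons and S. Oveis Gharan. Sharp bounds on random walk eigenvalues via spectral embedding. \emph{Int. Math. Res. Not.} (2018); arXiv:1211.0589.
\bibitem{MS} M. Michelen and J. Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.
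\bibitem{Newman} C. M. Newman. Inequalities for Ising models and field theories which obey the Lee--Yang theorem. \emph{Comm. Math. Phys.} 41 (1975), 1--9.
\bibitem{PR} R. Pymar and N. Rivera. Asymptotic behaviour of the noisy voter model density process. \emph{Ann. Appl. Probab.} 34 (2024), 4554--4594. Statement numbers refer to arXiv:2112.01478.
\bibitem{RT} B. Redno\ss{} and C. Th\"ale. Quantification of the fourth moment theorem for cyclotomic generating functions. arXiv:2401.09418.
\end{thebibliography}

\end{document}
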